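\documentclass[12pt]{article}
\usepackage{amsmath,mathrsfs,amssymb,amsthm,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{The lace expansion and asymptotic normality of pattern counts
in random self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of occurrences of a pattern in a random
self-avoiding walk on $\mathbb{Z}^d$, $d\ge5$, has Gaussian tails and
is asymptotically normal, with an almost optimal rate. This proves the
concentration conjecture of Madras and Slade in these dimensions and
identifies the local limit of random self-avoiding polygons.
\end{abstract}

\section{Introduction}

Let $\mathscr{S}=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit steps of
$\mathbb{Z}^d$. We identify a walk from the origin with the word
$w=s_1\cdots s_n$ formed by its steps, and write $|w|=n$. The walk is
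\emph{self-avoiding} if its $n+1$ vertices are distinct. Let $c_n$ be
the number of such walks and $\mu:=\lim c_n^{1/n}$. Fix $r\ge1$ and a
function $f:\mathscr{S}^r\to\mathbb{R}$, and put
\[
    F(w):=\sum_{1\le j\le n-r+1} f(s_j\cdots s_{j+r-1}).
\]
We study the value $Y_n$ of $F$ at a uniformly chosen self-avoiding
walk of length $n$.

A \emph{pattern} is a self-avoiding word $\zeta\in\mathscr{S}^r$; when
$f$ is its indicator, $Y_n$ counts the occurrences of $\zeta$. The
pattern is \emph{proper} (or proper internal) if it occurs three times
in some self-avoiding walk. Another example is the number of
\emph{turns}, for which $r=2$ and $f(ss')=\mathbf{1}_{s\ne s'}$.
Throughout, $c$ and $C$ denote positive constants that may depend on
$d$, $f$ and any fixed exponents, and $\varepsilon>0$ is arbitrary.

\begin{thm}\label{T:main}
Let $d\ge5$. For every $f$ there are constants $\rho\in\mathbb{R}$ and
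$\sigma\ge0$ such that
\begin{equation}\label{E:tail}
    \mathbb{P}\bigl(|Y_n-\rho n|\ge x\bigr)\le Ce^{-cx^2/n}
    \qquad(n\ge1,\ x\ge0),
\end{equation}
and
\[
    \frac{Y_n-\rho n}{\sqrt n}\stackrel{d}{\to}\mathscr{N}(0,\sigma^2),
\]
with convergence of all moments.
\end{thm}

\begin{thm}\label{T:rate}
Let $d\ge5$, and let $Y_n$ count either the occurrences of a proper
pattern or the turns. Then $\sigma>0$ and, with $\Phi$ the standard
normal distribution function,
\[
    \sup_{x}\left|\mathbb{P}\left(\frac{Y_n-\rho n}{\sigma\sqrt n}
    \le x\right)-\Phi(x)\right|=O\bigl(n^{-1/2+\varepsilon}\bigr).
\]
For the number of turns we also have, uniformly in $k\in\mathbb{Z}$,
\[
    \mathbb{P}(Y_n=k)
    =\frac{e^{-(k-\rho n)^2/(2\sigma^2n)}}{\sigma\sqrt{2\pi n}}
    +O\bigl(n^{-1+\varepsilon}\bigr).
\]
\end{thm}

The exponent $1/2$ cannot be increased, since $Y_n$ is an integer. A
pattern that is not proper occurs at most twice, so that
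$\rho=\sigma=0$ in that case.

The bound \eqref{E:tail} also reaches very thin families of walks. A
\emph{polygon} of even length $n$ is a walk that returns to the origin
at time $n$ and is otherwise self-avoiding. A \emph{bridge} is a
self-avoiding walk whose first coordinate is positive after time $0$
and is maximal at the end. Write $\rho(\zeta)$ for the constant $\rho$
belonging to the pattern $\zeta$.

\begin{cor}\label{C:poly}
Let $d\ge5$. A uniform polygon of length $n$ begins with $\zeta$ with
probability $\rho(\zeta)+O(n^{-1/4})$. The same estimate holds for the
probability that $\zeta$ occurs at a uniformly chosen time of a uniform
bridge. Thus polygons seen from the origin, and bridges seen from a
random vertex, converge locally to the two-sided infinite self-avoiding
walk.
\end{cor}

The study of patterns began with Kesten \cite{Kesten63}, who proved in
1963 that a proper pattern occurs at least $cn$ times in all but an
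exponentially small fraction of the walks. His theorem underlies the
ratio limit $c_{n+2}/c_n\to\mu^2$, the knotting of long polygons
\cite{SW88} and the delocalization of the endpoint \cite{DGHM16}. It
does not say that the frequency of a pattern has a limit. Madras and
Slade \cite[Section 7.5]{MS93} conjectured that it does, and that the
frequency is exponentially concentrated around this limit.

The closest earlier work is that of Markering \cite{Markering}. For
$d\ge5$ he constructed the two-sided infinite self-avoiding walk, and he
showed by a coupling that $Y_n/n$ converges in probability to the
probability that this walk begins with $\zeta$. His proof gives no rate,
and he lists exponential concentration, the central limit theorem and
the local limit of polygons as open. The results above settle these
three questions for $d\ge5$; for the first, take $x$ proportional to $n$
in \eqref{E:tail}. We prove nothing for $2\le d\le4$, where the
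conjecture remains open. For walks made ballistic by a pulling force,
limit theorems for patterns are due to Ioffe and Velenik \cite{IV08}.
Their renewal structure has exponential tails, a property that is lost
when the force is removed.

The limit laws will come from the following estimate for
$\varphi_n(t):=\mathbb{E}\,e^{it(Y_n-\rho n)}$.

\begin{prop}\label{P:cf}
Let $d\ge5$. For suitable $\rho$ and $\sigma$, uniformly for
$|t|\le n^{-1/2}\log n$,
\begin{equation}\label{E:cf}
    \varphi_n(t)=e^{-\sigma^2nt^2/2}+O\bigl(n^{-1/2+\varepsilon}\bigr).
\end{equation}
\end{prop}

The lace expansion of Brydges and Spencer \cite{BS85} writes the
indicator of self-avoidance as a signed sum over ordered factorizations
of a word. The lengths of the factors are only known to have moments of
order below $(d-2)/2$. For $d=5$ and $6$ one therefore cannot simply
differentiate the generating function twice to obtain a variance. We
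subtract the mean inside the generating function, the device known as
shifting the mean; see Chern and Hwang \cite{CH01} and, for ordered
factorizations of integers, Hwang and Janson \cite{HJ09}. What has to be
bounded is then the \emph{centered} count inside a factor. Factors are
built from self-avoiding walks, so any bound on the fluctuations of
$Y_n$ can be fed back into the expansion to give a better one. Two such
rounds lower the fluctuation exponent from $1$ to $1/2$.

\section{Ordered factorizations of walks, centered moments, and proofs}

\paragraph{The estimates of Hara and Slade.} From now on $d\ge5$. Let
$c_n(x)$ count the self-avoiding walks of length $n$ that end at $x$,
and put
\[
    u_n:=c_n\mu^{-n},\qquad G(x):=\sum_{n\ge0}c_n(x)\mu^{-n},\qquad
    B:=\sum_{x\ne0}G(x)^2.
\]
We use three results from \cite{HS92a,HS92b}; see also
\cite[Chapter 6]{MS93}.
\begin{quote}
{\sl There is a constant $A>0$ such that, for every $a\in(1,3/2)$,
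\begin{gather}
    u_n=A+O(n^{1-a}),\label{E:HS1}\\
    \sup_x\sum_{n\ge0}n^ac_n(x)\mu^{-n}<\infty.\label{E:HS2}
\end{gather}
Moreover, $\theta:=\sqrt{B(1+B)}<1$.}
\end{quote}
The letter $a$ will always denote a number in $(1,3/2)$. By
submultiplicativity and \eqref{E:HS1},
$1\le u_n\le \bar u:=\sup_mu_m<\infty$. Consequently, if a uniform
self-avoiding walk is cut into $k$ pieces of prescribed lengths, the
joint law of the pieces is at most $\bar u^k$ times the law of $k$
independent uniform self-avoiding walks.

\paragraph{The lace expansion.} We state the expansion in the following
form (see \cite{BS85} or \cite[Chapters 3 and 4]{Slade06}).
\begin{quote}
{\sl There is a real function $J$ on nonempty words, equal to $1$ on
single steps, such that for every nonempty word $w$
\begin{equation}\label{E:lace}
    \mathbf{1}_{w\text{ is self-avoiding}}
    =\sum_{k\ge1}\ \sum_{w=w_1\cdots w_k}J(w_1)\cdots J(w_k).
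\end{equation}
For $|w|\ge2$, $|J(w)|$ is at most the number of diagrams on $w$.}
\end{quote}
Here a \emph{diagram} of order $N\ge2$ on $w$ is a cutting of $w$ into
$2N-1$ consecutive self-avoiding walks, called its \emph{lines}, whose
$2N$ successive endpoints have the form
\[
    x_1,\ x_2,x_1,\ x_3,x_2,\ \dots,\ x_N,x_{N-1},\ x_N\qquad(x_1=0).
\]
Only the lines numbered $3,5,\dots,2N-3$ may be empty. The word $w$
carries a diagram of order $1$ if it ends at the origin and becomes
self-avoiding when its last step is deleted; the shortened walk is then
the only line. We write $v(w):=\mu^{-|w|}J(w)$.

\paragraph{A bound for diagrams.} For a function $g\ge0$ on
self-avoiding walks, let
\[
    \|g\|:=\sup_x\sum_{\omega\text{ ends at }x}\mu^{-|\omega|}g(\omega).
\]
Then
\begin{equation}\label{E:diag}
    \sum_w\mu^{-|w|}\sum_{\substack{\text{diagrams on }w\\
    \text{of order }N}}\ \sum_{\text{lines }\omega}g(\omega)
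    \le 2N\theta^{N-1}\|g\|.
\end{equation}
This is a standard estimate (compare \cite[Section 5.4]{MS93}), and the
proof is short. For $N=1$ the left side is at most
$2d\mu^{-1}\|g\|$, and $\mu\ge d$.

For $N\ge2$, regard the lines as the edges of a multigraph on the
symbols $x_1,\dots,x_N$. The even-numbered lines form a spanning path
and the odd-numbered lines form a spanning cycle. If any one line is
deleted, the remaining lines split into two spanning trees. This is
clear for a line of the cycle. For a line of the path, reconnect the two
parts of the path with a line taken from the cycle.

Now bound the line carrying $g$ by $\|g\|$, and sum over
$x_2,\dots,x_N$ by applying the Cauchy--Schwarz inequality to the two
trees. Each remaining line contributes its $\ell^2$ norm, which is
$\sqrt{1+B}$ if the line may be empty and $\sqrt B$ otherwise. At most
$N-2$ of these $2N-2$ lines may be empty, so the product is at most
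$\theta^{N-1}$. This proves \eqref{E:diag}.

If $w$ carries a diagram of order $N$, then
$|w|^a\le CN^a\sum_{\text{lines}}(1+|\omega|^a)$. Thus \eqref{E:HS2} and
\eqref{E:diag} give
\begin{equation}\label{E:len}
    \sum_w|v(w)|\,|w|^a<\infty .
\end{equation}

\paragraph{The variation of $u_n$.} Let $p_n:=\sum_{|w|=n}v(w)$,
$p(z):=\sum_{n\ge1}p_nz^n$ and $u(z):=\sum_{n\ge0}u_nz^n$. By
\eqref{E:lace},
\[
    u(z)=\frac1{1-p(z)}\qquad(|z|<1).
\]
By \eqref{E:len}, $p$ has a continuous derivative on the closed unit
disk. Since $(1-z)u(z)\to A$ as $z\uparrow1$, we obtain
\begin{equation}\label{E:p1}
    \sum_{n\ge1}p_n=1,\qquad \sum_{n\ge1}np_n=\frac1A.
\end{equation}

The function $q(z):=(1-p(z))/(1-z)=\sum_{n\ge0}z^n\sum_{m>n}p_m$ has
absolutely summable coefficients. It does not vanish for $|z|<1$, nor at
$z=1$. A zero $z_0\ne1$ on the unit circle would give
$|u(xz_0)|\ge c/(1-x)$ as $x\uparrow1$, whereas $u_n\to A$ implies
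$u(xz_0)=o(1/(1-x))$. So $q$ has no zero in the closed disk, and by
Wiener's lemma $1/q(z)=(1-z)u(z)$ has absolutely summable coefficients
as well. With $u_n:=0$ for $n<0$, this says that
\begin{equation}\label{E:V}
    V:=\sum_{n\ge0}|u_n-u_{n-1}|<\infty.
\end{equation}

\paragraph{The centered generating function.} For a real number $\rho$,
to be fixed in \eqref{E:rho}, put
\[
    X(w):=F(w)-\rho|w|,\qquad X_n:=Y_n-\rho n.
\]
A \emph{window} $I$ of a word is a set of $r$ consecutive positions, and
$f(I)$ is the value of $f$ on the steps in these positions. Given a
factorization $w=w_1\cdots w_k$, call a window \emph{straddling} if it
is not contained in a single factor. Then
\begin{equation}\label{E:add}
    X(w)=\sum_{j}X(w_j)+\sum_{I\text{ straddling}}f(I),
\end{equation}
and the last sum is at most $(k-1)D$ in absolute value, where
$D:=r\max|f|$.

A \emph{cluster} $\gamma=(w_1,\dots,w_k;S)$ consists of $k\ge1$ nonempty
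words and a set $S$ of straddling windows of $w_1\cdots w_k$ such that
each of the $k-1$ cuts is straddled by a member of $S$. In particular,
$S=\emptyset$ exactly when $k=1$. Define
\[
    |\gamma|:=\sum_j|w_j|,\qquad X(\gamma):=\sum_jX(w_j),\qquad
    v(\gamma):=\prod_jv(w_j),
\]
and
\[
    p_n(t):=\sum_{|\gamma|=n}v(\gamma)\,e^{itX(\gamma)}
    \prod_{I\in S}\bigl(e^{itf(I)}-1\bigr).
\]
Note that $p_n(0)=p_n$.

Multiply \eqref{E:lace} by $\mu^{-|w|}e^{itX(w)}$, insert
\eqref{E:add}, and expand the product of the terms $1+(e^{itf(I)}-1)$
over the straddling windows. Each term of the expansion selects a set of
windows, and the cuts that no selected window straddles divide the
factorization uniquely into clusters. Hence, as formal power series,
\begin{equation}\label{E:gf}
    \sum_{n\ge0}u_n\varphi_n(t)z^n
    =\frac{1}{1-\sum_{n\ge1}p_n(t)z^n}.
\end{equation}

A cluster with $|S|=j$ has $k\le1+rj$ factors, and for given factors
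there are at most $2^{rk}$ choices of $S$. Together with \eqref{E:len},
this gives
\begin{equation}\label{E:cl1}
    \sum_{\gamma:\,|S|=j}|v(\gamma)|\,|\gamma|^a\le C^{j+1}
    \qquad(j\ge0).
\end{equation}
We may therefore define
\begin{equation}\label{E:rho}
    \rho:=A\Biggl(\sum_wv(w)F(w)
    +\sum_{\gamma:\,S=\{I\}}v(\gamma)f(I)\Biggr).
\end{equation}
By \eqref{E:p1}, this choice is equivalent to
\begin{equation}\label{E:zero}
    \sum_wv(w)X(w)+\sum_{\gamma:\,S=\{I\}}v(\gamma)f(I)=0.
\end{equation}

\paragraph{From tightness to exponential moments.} Call
$\kappa\in[1/2,1]$ \emph{admissible} if the sequence $X_n/n^\kappa$ is
tight. Clearly $\kappa=1$ is admissible. We claim that for every
admissible $\kappa$ there is an $s>0$ such that
\begin{equation}\label{E:exp}
    \mathbb{E}\exp\bigl(s|X_n|/n^\kappa\bigr)\le\Lambda:=18\bar u^2
    \qquad(n\ge1).
\end{equation}
This is in the spirit of Hoffmann-J{\o}rgensen's inequality \cite{HJ74}
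for independent summands.

By tightness we can choose $M$ such that
$\Lambda^5\,\mathbb{P}(|X_m|>Mm^\kappa)\le1$ for all $m$. Next choose
$s$ so small that $e^{sM}\le2$, $e^{sD}\le2$ and \eqref{E:exp} holds for
$n=1$. Let $n\ge2$, and assume \eqref{E:exp} for all smaller lengths.
For $m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ we have
$(m/n)^\kappa\le\sqrt{2/3}<5/6$. By H\"older's inequality,
\[
    \mathbb{E}\exp\bigl(s|X_m|/n^\kappa\bigr)
    \le e^{sM}+\Lambda^{5/6}\,\mathbb{P}(|X_m|>Mm^\kappa)^{1/6}\le3.
\]
Cut the walk into its two halves. By \eqref{E:add} and the comparison
with independent walks, the left side of \eqref{E:exp} is at most
$\bar u^2e^{sD}\cdot3^2\le\Lambda$. The induction is complete.

\paragraph{Centered moments of the factors.} Let $\kappa$ be admissible
and $1<\beta<3/(2\kappa)$. Choose $a>\kappa\beta$. Separating the walks
with $|X(\omega)|^\beta\le|\omega|^a$ from the others, we get
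\[
    \bigl\||X|^\beta\bigr\|\le\sup_x\sum_{n\ge0}n^ac_n(x)\mu^{-n}
    +C\sum_{n\ge1}n^\beta\,\mathbb{P}\bigl(|X_n|>n^{a/\beta}\bigr).
\]
This is finite by \eqref{E:HS2} and \eqref{E:exp}. If $w$ carries a
diagram of order $N$, then \eqref{E:add} yields
\[
    |X(w)|^\beta\le CN^\beta\sum_{\text{lines}}
    \bigl(1+|X(\omega)|^\beta\bigr).
\]
Hence $\sum_w|v(w)|\,|X(w)|^\beta<\infty$, by \eqref{E:diag}. Counting
clusters as for \eqref{E:cl1}, we obtain
\begin{equation}\label{E:cl2}
    \sum_{\gamma:\,|S|=j}|v(\gamma)|\,|X(\gamma)|^\beta\le C^{j+1}
    \qquad(j\ge0).
\end{equation}

\paragraph{Behavior near $t=0$.} For small real $t$ let
\[
    \lambda(t):=A\sum_{n\ge1}\bigl(p_n(t)-p_n\bigr),\qquad
    \eta(t):=\sum_{n\ge1}n\,|p_n(t)-p_n|.
\]
Let $\kappa$ and $\beta$ be as above, with $\beta\ne2$. Then, as
$t\to0$,
\begin{equation}\label{E:lam}
    \lambda(t)=
    \begin{cases}
        O(|t|^\beta),&\text{if }\beta<2,\\
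        -bt^2+O(|t|^\beta),&\text{if }\beta>2,
    \end{cases}
\end{equation}
where $b$ is a real constant.

Indeed, by \eqref{E:cl1} the clusters with $|S|\ge3$ contribute
$O(|t|^3)$. The term of a cluster with $|S|\le2$ is $v(\gamma)$ times a
signed sum of at most four exponentials $e^{ity}$ with
$|y|\le|X(\gamma)|+2D$. To each of them we apply
\[
    \Bigl|e^{ity}-\sum_{0\le m<\beta}\frac{(ity)^m}{m!}\Bigr|
    \le2|ty|^\beta,
\]
and then we sum by \eqref{E:cl1} and \eqref{E:cl2}. Up to
$O(|t|^\beta)$, $\lambda(t)$ is thus a polynomial in $it$ with real
coefficients and degree less than $\beta$. Its constant term is
$\lambda(0)=0$, and its linear term vanishes by \eqref{E:zero}. This
proves \eqref{E:lam}.

For admissible $\kappa$ we also have
\begin{equation}\label{E:eta}
    \eta(t)=O(|t|^\alpha)\qquad\bigl(0<\alpha<1/(2\kappa)\bigr).
\end{equation}
Here the clusters with $S\ne\emptyset$ contribute $O(|t|)$, by
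\eqref{E:cl1}. The others contribute at most
\[
    2|t|^\alpha\sum_w|v(w)|\,|w|\,|X(w)|^\alpha
    \le2|t|^\alpha\sum_w|v(w)|
    \Bigl(|w|^a+|X(w)|^{\alpha a/(a-1)}\Bigr).
\]
The last sum converges when $a$ is close to $3/2$, because then
$\alpha a/(a-1)<3/(2\kappa)$.

\paragraph{Extracting the coefficients.} Write $\lambda=\lambda(t)$ and
$\eta=\eta(t)$. We show that, uniformly for small $t$ and $n\ge1$,
\begin{equation}\label{E:coef}
    \varphi_n(t)=(1+\lambda)^n
    +O\Bigl(\bigl(1+|1+\lambda|^n\bigr)\bigl(1+n|\lambda|\bigr)^2
    \bigl(n^{1-a}+\eta\bigr)\Bigr).
\end{equation}

Put $y_n:=u_n\varphi_n(t)$ and $\Delta_m:=p_m(t)-p_m$. Subtracting from
\eqref{E:gf} the same identity at $t=0$, we find
\[
    y_n=u_n+\sum_{1\le j\le n}h_jy_{n-j},\qquad
    h_j:=\sum_{m\ge1}\Delta_mu_{j-m}.
\]
Since $\sum_m\Delta_m=\lambda/A$,
\[
    h_j-\lambda=\frac{\lambda}{A}(u_j-A)
    +\sum_{m\ge1}\Delta_m(u_{j-m}-u_j).
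\]
By \eqref{E:V}, $\sum_j|u_{j-m}-u_j|\le mV$. With \eqref{E:HS1}, this
gives
\[
    \sum_{1\le j\le n}|h_j-\lambda|=O\bigl(|\lambda|n^{2-a}+\eta\bigr).
\]
We know beforehand that $|y_j|\le\bar u$. Therefore
\[
    y_n=A+\lambda\sum_{0\le j<n}y_j+E_n,\qquad
    E_n=O\bigl((n+1)^{1-a}+|\lambda|n^{2-a}+\eta\bigr),
\]
for all $n\ge0$. The solution of this recurrence is
\[
    y_n=A(1+\lambda)^n+E_n
    +\lambda\sum_{0\le j<n}(1+\lambda)^{n-1-j}E_j.
\]
Finally,
$\sum_{j<n}|E_j|=O\bigl(n(1+n|\lambda|)(n^{1-a}+\eta)\bigr)$, and
division by $u_n=A+O(n^{1-a})$ gives \eqref{E:coef}.

\paragraph{Proof of Proposition~\ref{P:cf}.} We apply the preceding
estimates three times.

First take $\kappa=1$ and $\beta=1.45$. For fixed $\tau$ and
$t=\tau n^{-0.7}$, \eqref{E:lam} and \eqref{E:eta} give $n\lambda\to0$
and $\eta\to0$. By \eqref{E:coef}, $\varphi_n(\tau n^{-0.7})\to1$. So
$X_n/n^{0.7}\to0$ in probability, and $\kappa=0.7$ is admissible.

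Next take $\kappa=0.7$ and $\beta=2.1$. The second case of
\eqref{E:lam} now applies, and \eqref{E:coef} gives
\begin{equation}\label{E:clt}
    \varphi_n(\tau/\sqrt n)\to e^{-b\tau^2}\qquad(\tau\in\mathbb{R}).
\end{equation}
As $|\varphi_n|\le1$, we have $b\ge0$, and we set $\sigma^2:=2b$. By
L\'evy's continuity theorem, $\kappa=1/2$ is admissible.

With $\kappa=1/2$, the exponents $\beta$, $\alpha$ and $a$ can be taken
arbitrarily close to $3$, $1$ and $3/2$, respectively. For
$|t|\le n^{-1/2}\log n$ we then have $n|\lambda|=O(\log^2n)$ and
\[
    (1+\lambda)^n=\exp\bigl(-\sigma^2nt^2/2+O(n|t|^\beta)\bigr).
\]
Inserting these estimates and \eqref{E:eta} into \eqref{E:coef} proves
\eqref{E:cf}.

\paragraph{Proof of Theorem~\ref{T:main}.} Convergence in distribution
is \eqref{E:clt}. All moments converge because \eqref{E:exp} holds with
$\kappa=1/2$.

For the tail bound, let $s$ be the constant in \eqref{E:exp} for
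$\kappa=1/2$, and let $0<\tau\le s$. Cut the walk into
$k\le1+2\tau^2n/s^2$ pieces of length at most
$\lfloor s^2/\tau^2\rfloor$. A piece of length $m$ satisfies
$\tau\le s/\sqrt m$, so that
\[
    \mathbb{E}\,e^{\tau|X_n|}\le\bigl(\bar u\Lambda e^{sD}\bigr)^k
    \le Ce^{C\tau^2n}.
\]
Since $|X_n|=O(n)$, it suffices to prove \eqref{E:tail} for $x=O(n)$.
This follows from Markov's inequality with $\tau=cx/n$ and $c$ small.

\paragraph{Switches.} To control larger values of $t$ we use Kesten's
method of exchanging two patterns \cite{Kesten63}, in a form close to
the shells of \cite{DGHM16}. His theorem reads as follows (see
\cite[Theorem 7.2.3]{MS93}).
\begin{quote}
{\sl Let $P$ be a self-avoiding walk that lies in a cube $Q$ and has its
endpoints at corners of $Q$. With probability $1-O(e^{-cn})$, a uniform
self-avoiding walk of length $n$ contains at least $cn$ translates of
$P$ for which the corresponding translate of $Q$ contains no other
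vertex of the walk. Likewise, with probability $1-O(e^{-cn})$, a given
proper pattern occurs at least $cn$ times.}
\end{quote}

Let $Q=\{0,\dots,L\}^d$ with $L\ge r$. A \emph{switch} is a pair
$P_0,P_1$ of self-avoiding walks in $Q$ from $0$ to $(L,\dots,L)$, of
the same length $\ell$, such that
\begin{itemize}
\item[(i)] they have the same first $r$ steps and the same last $r$
steps;
\item[(ii)] both visit every corner of $Q$;
\item[(iii)] no nonempty proper prefix of either word is a suffix of
either word.
\end{itemize}
Its \emph{gain} is $\delta:=F(P_1)-F(P_0)$. A \emph{slot} of a
self-avoiding walk is a time $j$ such that the steps $j+1,\dots,j+\ell$
spell $P_0$ or $P_1$ and the corresponding translate of $Q$ contains no
other vertex of the walk.

By (iii), two slots $j<j'$ satisfy $j+\ell\le j'$. If their cubes meet,
then the first cube contains a corner of the second. By (ii), this
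corner is visited at a time $\ge j'$, and since $j$ is a slot, that time
is $\le j+\ell$. So $j'=j+\ell$, and the cubes share only the common
endpoint of the two subwalks.

It follows that exchanging $P_0$ and $P_1$ in one slot preserves
self-avoidance and destroys no slot. The exchange is reversible, so it
creates no slot either. By (i), it changes $F$ by $\pm\delta$. These
exchanges partition the walks into classes. On a class with $m$ slots,
$Y_n$ is a constant plus $\delta$ times a binomial variable with
parameters $m$ and $1/2$. By Kesten's theorem,
\begin{equation}\label{E:cos}
    |\varphi_n(t)|\le|\cos(\delta t/2)|^{cn}+O(e^{-cn})
    \qquad(t\in\mathbb{R}).
\end{equation}

\paragraph{Construction of switches.} Powers of words will denote
repetition. It is enough to find two bridges $R_0,R_1$ with the same
length and the same endpoint, both beginning and ending with $e_1^r$,
such that $F(R_1)-F(R_0)=\delta$.

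To see this, enclose both bridges in a box, with their initial and final
vertices on its left and right faces, and place the box in the middle of
a much larger cube $Q$. Add a common initial part that starts with
$e_1^L$ and visits all corners of $Q$ except $(L,\dots,L)$. Add a common
final part that arrives at $(L,\dots,L)$ by a step $e_2$. There is room
to choose these parts disjoint, inside $Q$ and outside the box, and such
that $e_1^L$ occurs nowhere else. Then (i) and (ii) hold, and the gain is
$\delta$. A prefix of length at most $L$ is not a suffix because of the
last step, and a longer proper prefix is not a suffix because $e_1^L$
occurs only once. So (iii) holds too.

For turns, take $R_0=e_1^2\,e_2e_2e_3\,e_1^2$ and
$R_1=e_1^2\,e_2e_3e_2\,e_1^2$. They have three and four turns, so
$\delta=1$.

For a straight pattern we may assume, by the symmetry of the lattice,
that $\zeta=e_2^r$. Take $R_1=e_1^r\,e_2^r\,e_1\,(-e_2)^r\,e_1^r$, and
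obtain $R_0$ by replacing $\pm e_2$ with $\pm e_3$. Again $\delta=1$.

Now let $\zeta$ be a proper pattern that contains a turn. There are at
least $\mu^ne^{-C\sqrt n}$ bridges of length $n$ (see \cite{HW62} or
\cite[Section 3.1]{MS93}), so by Kesten's theorem some bridge $R$
contains $\zeta$. Let $R_1:=e_1^rR^me_1^r$; then $F(R_1)\ge m$. Let
$(z_1,\dots,z_d)$ be the endpoint of $R^m$, so that $z_1\ge1$, and define
the integer $k\ge0$ by $m|R|=2k+\sum_j|z_j|$. Put $\hat e_j:=e_j$ if
$z_j\ge0$ and $\hat e_j:=-e_j$ otherwise. The bridge
\[
    R_0:=e_1^r\,(-\hat e_2)^k\,e_1^{z_1}\,\hat e_2^{\,k+|z_2|}\,
    \hat e_3^{\,|z_3|}\cdots\hat e_d^{\,|z_d|}\,e_1^r
\]
has the same length and endpoint as $R_1$. It has at most $d+2$ turns,
and hence $F(R_0)\le r(d+2)$. Any $m>r(d+2)$ gives $\delta>0$.

\paragraph{Proof of Theorem~\ref{T:rate}.} In every case we have a
switch with $\delta\ge1$. By \eqref{E:cos},
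\begin{equation}\label{E:far}
    |\varphi_n(t)|\le e^{-cnt^2}+O(e^{-cn})\qquad(|t|\le\pi/\delta).
\end{equation}
Comparison with \eqref{E:clt} shows that $\sigma>0$.

By Esseen's smoothing inequality, the supremum in the theorem is at most
\[
    C\int_{|t|\le\pi/\delta}
    \bigl|\varphi_n(t)-e^{-\sigma^2nt^2/2}\bigr|\,\frac{dt}{|t|}
    +O(n^{-1/2}).
\]
For $|t|\le n^{-2}$ the integrand is $O(n)$, because $|X_n|=O(n)$. For
$n^{-2}<|t|\le n^{-1/2}\log n$ we use \eqref{E:cf}, and on the remaining
range we use \eqref{E:far}. The total is
$O(n^{-1/2+\varepsilon}\log n)$, which suffices since $\varepsilon$ is
arbitrary.

For turns, $\delta=1$, so \eqref{E:cf} and \eqref{E:far} cover the whole
range of integration in
\[
    \mathbb{P}(Y_n=k)=\frac1{2\pi}\int_{-\pi}^{\pi}
    \varphi_n(t)e^{-it(k-\rho n)}\,dt.
\]
Replacing $\varphi_n(t)$ by $e^{-\sigma^2nt^2/2}$ and extending the
integral to $\mathbb{R}$ costs $O(n^{-1+\varepsilon}\log n)$. This is
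the local limit theorem.

\paragraph{Proof of Corollary~\ref{C:poly}.} Consider any family of at
least $\mu^ne^{-C\sqrt n}$ self-avoiding walks of length $n$. By
\eqref{E:tail}, a uniform member of the family satisfies
\[
    \mathbb{P}\bigl(|F-\rho n|\ge x\bigr)\le Ce^{C\sqrt n-cx^2/n},
    \qquad\text{whence}\qquad
    \mathbb{E}\,F=\rho n+O(n^{3/4}).
\]
Bridges form such a family. So do polygons with their last step deleted;
see \cite[Section 3.2]{MS93}. The law of a uniform polygon is invariant
under cyclic shifts of its steps, and the cyclic count of $\zeta$
differs from $F$ by at most $r$. This proves both estimates. By
\cite{Markering}, the numbers $\rho(\zeta)$ are the cylinder
probabilities of the stationary two-sided infinite self-avoiding walk,
and local convergence follows.

\section{Conclusions and further remarks}

The law of large numbers gives only $\mathbb{E}\,Y_n=\rho n+o(n)$ and
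$\operatorname{Var}Y_n=o(n^2)$. For a proper pattern, integrate the
first estimate of Theorem~\ref{T:rate} over $|x|\le\log n$ and use
\eqref{E:tail} elsewhere. This gives
\[
    \mathbb{E}\,Y_n=\rho n+O(n^{\varepsilon}),\qquad
    \operatorname{Var}Y_n=\sigma^2n+O(n^{1/2+\varepsilon}).
\]

Theorem~\ref{T:main} holds for every $f$, and $\rho$ is linear in $f$.
By the Cram\'er--Wold device, any finite collection of pattern counts is
therefore asymptotically jointly normal, together with the coordinates
of the endpoint. The proof of the local limit theorem applies without
change to every integer-valued $f$ that has a switch of gain $1$, for
instance to all straight patterns.

The factorization also gives a rate of convergence to Lawler's one-sided
infinite self-avoiding walk \cite{Lawler89}. For walks that begin with
$\zeta$, stop \eqref{E:lace} at the first factor that ends at or after
time $r$. The number of these walks then takes the form
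$\mu^n\sum_m\alpha_mu_{n-m}$, where $\sum_mm^a|\alpha_m|<\infty$ by
\eqref{E:len}. By \eqref{E:HS1}, the probability that a walk of length
$n$ begins with $\zeta$ is within $O(n^{-1/2+\varepsilon})$ of its limit.

Both halves of our argument depend on the dimension: we need the lace
expansion to converge, and we need $c_n/\mu^n$ to be bounded. Neither is
expected for $d\le4$. Are pattern counts nevertheless asymptotically
normal, with linear variance, in dimensions two, three and four?

\end{document}
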